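# A Single Schwarzschild-Like Wormhole as an Unlimited Accelerator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known wormhole colliders reach arbitrarily high energies only along sequences of increasingly extreme geometries. We construct one fixed wormhole in which the center-of-mass energy of two particles, falling freely from infinity with fixed energies, is unbounded. It is smooth, stationary, globally hyperbolic, geodesically complete, free of horizons, and exactly Schwarzschild outside a compact region. Neither the energy nor the angular momentum of the particles needs fine tuning. Products emitted into a solid angle that does not shrink with the collision energy escape promptly, and their energy at infinity is also unbounded.

In this wormhole the collision energy grows linearly with the Killing time. In a second one it grows exponentially, at the price of geodesic incompleteness. We prove that this price is unavoidable, and that no single static or Teo-type rotating wormhole with a Schwarzschild exterior has unbounded gain.

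## I. Introduction

How much energy can a stationary gravitational field put into a collision of two free particles? Let the particles come from infinity with Killing energies $E_1,E_2$, and call

$$\Gamma\equiv E_{\rm c.m.}/(E_1+E_2)$$

the *gain*. It can be unbounded in two different senses. Piran, Shaham and Katz (PSK) found that it diverges along a *sequence* of Kerr black holes approaching extremality [1]. Bañados, Silk and West (BSW) showed that it is unbounded in a *single* spacetime, the extreme black hole [2]. The stronger effect relies on a degenerate horizon and a critical angular momentum, and the waiting time grows as $\Gamma^2$ [3].

Wormholes dispense with the horizon. Tsukamoto and Bambi obtained large gains in rapidly rotating Teo wormholes [4]. Krasnikov showed that a static Schwarzschild-like wormhole suffices: particles dropped into opposite mouths meet with $\Gamma\approx1/N_{\min}$, where $N$ is the lapse [5]. Tsukamoto and Kokubu extended this to other static wormholes, including that of Damour and Solodukhin [6], where the delay is only logarithmic in $\Gamma$ [7]. Zaslavskii added rotation and found that the products' energy at infinity also diverges as $N_{\min}\to0$, the *super-Penrose process* [8, 9].

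These colliders share two limitations.

1. They are of the PSK type, as is the regular example without a wormhole in [10]. A higher gain requires a new spacetime.
2. The sequence of spacetimes degenerates. The curvature grows as $\ln^2\Gamma$ in [5] and as $\Gamma^2$ in the Damour–Solodukhin case [7]; see also [9].

This paper removes both. We construct two wormholes, $W_0$ and $W_1$, with no adjustable parameters other than the throat radius $r_{\rm g}$. They have the following properties.

**(a)** Both are smooth, stationary, globally hyperbolic and horizonless, and Schwarzschild at $r\ge3r_{\rm g}$. In addition, $W_0$ is geodesically complete.

**(b)** For any mass $m$, any energy $E\ge m$ and any $\Gamma\ge10^4$, two free particles of energy $E$ coming from infinity can collide with gain at least $\Gamma$. The delay $\mathcal T$, that is, the Killing time from their entry into $r<3r_{\rm g}$ to the collision, obeys

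$$\mathcal T\le1500\,r_{\rm g}\,\Gamma\quad\text{in }W_0,\qquad \mathcal T\le1.2\times10^8\,r_{\rm g}\ln\Gamma\quad\text{in }W_1. \tag{1}$$

**(c)** Suppose the collision yields two massless particles. There is a set of emission directions, with solid angle bounded below independently of $\Gamma$, along which a product leaves the wormhole within a time $2\times10^5r_{\rm g}$. It reaches infinity with energy above $10^{-6}E_{\rm c.m.}$.

To our knowledge, $W_0$ is the first geodesically complete horizonless spacetime shown to have unbounded gain for free particles from infinity.

The construction draws on several earlier ideas. The head-on arrangement is that of [4, 5]. Grib and Pavlov [11] and Zaslavskii [12] noticed that a particle in an ergoregion can have bounded Killing energy and arbitrarily large local energy, provided its counter-rotating angular momentum is large. Axial symmetry prevents such a particle from having come from infinity. We break that symmetry and supply the angular momentum by repeated kicks, in the manner of phase-stable resonant accelerators [13]. The exponential blueshift in $W_1$ is related to that at the front of a warp bubble [14] and to the limit cycles of zero-energy rays studied in [15].

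## II. Resonant collider

### A. The metric

We use geometric units and set $r_{\rm g}=1$. Fix

$$b=10^{-3},\qquad \nu=10^{-5},\qquad \cosh l_1=1/(2\nu),\qquad l_2=l_1+3 .$$

For $\sigma=0,1$, let $W_\sigma$ be $\mathbb R^2\times S^2$ with the metric

$$ds^2=-\frac{N^2}{U^2}dt^2+dl^2+r^2\Big[d\theta^2+\sin^2\theta\,\big(d\phi+\Omega\,U^{\sigma-1}dt\big)^2\Big]. \tag{2}$$

Here $N,r,\Omega$ are smooth even functions of $l$, specified in three regions.

- In the *core*, $|l|\le l_1$, we put $r=1$, $N=\nu\cosh l$ and $\Omega=2\nu$.
- In the *exterior*, $|l|\ge l_2$, we put $\Omega=0$, $N^2=1-1/r$, $dr/d|l|=N$ and $r(l_2)=3$. This is the Schwarzschild metric.
- In between, $N$ and $r$ are nondecreasing in $|l|$, and $\Omega\ge0$. In particular $1/2\le N\le\sqrt{2/3}$ there.

Finally, with $z\equiv\tanh l$,

$$U=1+g(z)\sin^2\theta\,\sin\phi\cos\phi , \tag{3}$$

where $g$ is smooth, even and supported in $(-b,b)$, with $0\le g\le1$ and $\int g\,dz=3b/2$. Thus $U$ is smooth and $1/2\le U\le3/2$. We call the layer $|z|<b$ the *gap*.

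Outside the gap, the core is the Bertotti–Robinson space $\mathrm{AdS}_2\times S^2$, familiar as a wormhole throat [16], written in rotating coordinates. It contains an ergoregion, although the total angular momentum is zero. The reflections $l\to-l$ and $\theta\to\pi-\theta$ are isometries.

The lapse $N/U$ lies between positive constants, the shift is bounded, and the spatial metric is complete and independent of $t$. Causal curves therefore have bounded spatial speed, so the surfaces $t=\rm const$ are Cauchy surfaces. The curves

$$\theta={\rm const},\qquad d\phi/dt=-\Omega U^{\sigma-1},\qquad dl/dt=\pm N/(2U)$$

are timelike and join every event to both ends, in the past and in the future. Hence there are no horizons.

For a geodesic with affine parameter $\lambda$, write $E=-p_t$, $L=p_\phi$ and $\mathcal E=(N/U)\,dt/d\lambda$. The last quantity is the energy measured by an observer moving normally to the slices. The Hamiltonian is

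$$E=\frac NU\,\mathcal E-\Omega U^{\sigma-1}L,\qquad \mathcal E^2=m^2+p_l^2+\frac{p_\theta^2}{r^2}+\frac{L^2}{r^2\sin^2\theta}. \tag{4}$$

In $W_0$ the geodesic Lagrangian depends on $\phi$ only through the combination $U^{-1}dt/d\lambda$. So along every geodesic, of any causal type,

$$\frac{dL}{d\lambda}=E\,\frac{dt}{d\lambda}\,\partial_\phi\ln U,\qquad \frac{dt}{d\lambda}=\frac{U(EU+\Omega L)}{N^2}.$$

Consequently $|dL/d\lambda|\le{\rm const}\cdot(1+|L|)$. By Grönwall's inequality, $L$ and $dt/d\lambda$ are bounded on bounded intervals of $\lambda$. The normalization of the tangent vector then bounds the spatial velocity, and the geodesic can be continued. Thus $W_0$ is geodesically complete, and (a) is proved.

### B. Free fall and phase locking

Take an equatorial particle with

$$E\ge m,\qquad E>0,\qquad 0\le L\le E/2 . \tag{5}$$

Outside the gap $L$ is conserved, and (4) gives $\mathcal E\ge E/N$. Therefore

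$$p_l^2/\mathcal E^2\ \ge\ 1-N^2\Big(1+\frac1{4r^2}\Big)>0 , \tag{6}$$

and the particle falls from infinity to the gap without turning.

The right-hand side of (6) is at least $1/6$ in the intermediate layer and at least $11/16$ in the core. Since $dl/dt=Np_l/\mathcal E$, the fall from $r=3$ to the gap takes less than $15+1.9/\nu$. The azimuth of entry into the gap can be chosen freely, because the metric outside the gap is axisymmetric.

In the core, introduce

$$p=\frac{\nu L}E,\qquad q=\frac{\nu p_l}E,\qquad \mu=\frac{\nu m}E\le\nu,\qquad M=\sqrt{\mu^2+p^2},$$

and let a prime denote $d/d\eta$, where $d\eta=\nu\,dt/U$. Equation (4) becomes the constraint

$$Q\equiv\cosh l\,\sqrt{M^2+q^2}=U+2pU^\sigma . \tag{7}$$

The motion in $\eta$ is generated by $Q-U-2pU^\sigma$. With $c\equiv M/Q$, Hamilton's equations give

$$z'^2=1-c^2-z^2,\qquad \phi'=\frac{p}{Q(1-z^2)}-2U^\sigma,\qquad p'=(1+2\sigma p)\,g\cos2\phi . \tag{8}$$

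Outside the gap $p$ and $c$ are constant, and $z=\sqrt{1-c^2}\,\sin(\eta-\eta_0)$. The turning point is at $\cosh l=1/c$, which lies in the core if $c>2\nu$. Over half a period,

$$\int\Big(\frac c{1-z^2}-2\Big)d\eta=\int_0^\pi\frac{c\,d\eta}{\cos^2\eta+c^2\sin^2\eta}-2\pi=-\pi . \tag{9}$$

This is the resonance. Whatever its energy, a particle with $p\gg\mu$ returns to the gap almost exactly half a turn away, where $U$ has the same form. It remains to show that the errors do not accumulate.

Number the passes through the gap by $n=0,1,\dots$, and put $\psi=\phi+n\pi$ during the $n$-th pass. Let $w=1+2p$. A subscript $n$ denotes the value at the start of the $n$-th pass.

**Lemma.** *Assume (5) and $|\psi_0|\le6b$. Then the particle crosses the gap infinitely many times, $|\psi_n|\le0.043$ for all $n$, and*

$$w_n\ge1+2.8\,bn\quad\text{in }W_0,\qquad w_n\ge e^{2.8\,bn}\quad\text{in }W_1 . \tag{10}$$

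*Proof.* We argue by induction. Suppose that $|\psi_j|\le0.043$ and $p_j\ge0$ for all $j\le n$.

*One pass.* As long as $|\psi|\le0.05$, we have $p'\ge0$ and $|U-1|\le0.05$. Also $2M\le2\nu+2p\le w$. Equations (7) and (8) then give

$$Q\ge0.95\,w,\qquad c\le1/1.9,\qquad 0.85\le|z'|\le1,\qquad|\phi'|\le2.1 . \tag{11}$$

The crossing therefore lasts $\Delta\eta<2.36\,b$, and $\psi$ changes by less than $5b$. Hence $|\psi|\le0.048$, and (11) holds throughout the pass.

It follows that $d_n\equiv\int g\,d\eta$ lies in $[1.5b,\,1.8b]$, and that $\kappa_n\equiv\int g\cos2\psi\,d\eta$ lies in $[1.4b,\,1.8b]$. The last equation in (8) integrates to

$$w_{n+1}=w_n+2\kappa_n\quad(\sigma=0),\qquad w_{n+1}=w_ne^{2\kappa_n}\quad(\sigma=1).$$

This yields (10) up to the index $n+1$, together with

$$w_{n+1}\le1.004\,w_n,\qquad p_{n+1}\ge1.4\,b\,(n+1). \tag{12}$$

On exit, $c=c_{n+1}\ge p_{n+1}/w_{n+1}>b>2\nu$. So the particle turns inside the core and comes back to the gap.

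*The return map.* Define

$$k(z,c)=\frac{2-c/(1-z^2)}{\sqrt{1-c^2-z^2}},\qquad\text{so that}\qquad \partial_ck=\frac{2c-1}{(1-c^2-z^2)^{3/2}} . \tag{13}$$

Split the angular velocity as

$$\phi'=\Big(\frac c{1-z^2}-2\Big)-\frac{M-p}{Q(1-z^2)}-\sigma g\sin2\psi .$$

The first term contributes $-\int_{-b}^bk(z,c)\,dz$ during the pass. By (9), it contributes $-\pi+\int_{-b}^bk(z,c_{n+1})\,dz$ during the following excursion. Therefore

$$\psi_{n+1}-\psi_n=A_n-B_n-\sigma D_n, \tag{14}$$

where

$$A_n=\int_{-b}^b\big[k(z,c_{n+1})-k(z,c)\big]dz,\qquad B_n=\int\frac{(M-p)\,d\eta}{Q(1-z^2)},\qquad D_n=\int g\sin2\psi\,d\eta .$$

The integral $B_n$ covers both the pass and the excursion.

*The term $A_n$.* Put $x=1-2c$ and $\bar x=1-2c_{n+1}$. Since $0\le M-p\le\nu$, Eq. (12) shows that during the pass

$$\frac{0.995}{w_n}\le1-\frac{2M}w\le\frac1{w_n}.$$

In particular, $\bar x$ lies in this interval. Moreover, by (7) and (11),

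$$\Big|x-\Big(1-\frac{2M}w\Big)\Big|=\frac{2M}w\,\frac{|Q-w|}{Q}\le0.053\,w_n^{\sigma-1}.$$

Thus $|x-\bar x|\le0.058\,w_n^{\sigma-1}$. The derivative (13) is proportional to $x$, and its denominator is at least $0.85^3$. Integrating it between the two values of $c$, we obtain

$$|A_n|\le1.63\,b\,\max\Big[|x-\bar x|\big(\bar x+\tfrac12|x-\bar x|\big)\Big]\le0.1\,b\,w_n^{\sigma-2}+0.0028\,\sigma b . \tag{15}$$

*The term $B_n$.* Its integrand equals $(1-p/M)\,c/(1-z^2)$, and $1-p/M\le\mu^2/(2p^2)$. By (9) and (12), the excursion contributes at most

$$\pi\nu^2/(2p_{n+1}^2)<8.1\times10^{-5}(n+1)^{-2}.$$

For $n\ge1$ the pass contributes at most $1.3\,b\,\nu^2/(2p_n^2)$. For $n=0$ it contributes at most $2.5\,b\nu$, since $M-p\le\nu$. Altogether,

$$0\le B_n\le10^{-4}(n+1)^{-2}. \tag{16}$$

*The term $D_n$.* By the mean value theorem, $D_n=d_n\sin2\psi_*$ for some $\psi_*$ with $|\psi_*-\psi_n|\le5b$. Hence $D_n=\xi\psi_*$ with $2.9\,b\le\xi<1$. Because $0.0028\,b\le\xi b$,

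$$|\psi_n-D_n|+0.0028\,b\le(1-\xi)|\psi_n|+6b\,\xi\le\max(|\psi_n|,6b). \tag{17}$$

*Closing the induction.* For either value of $\sigma$, Eqs. (14)–(17) give

$$|\psi_{n+1}|\le\max(|\psi_n|,6b)+0.1\,b\,w_n^{\sigma-2}+10^{-4}(n+1)^{-2}.$$

The same inequality holds for all earlier passes. Comparing the sum with an integral, we find from (10) that $\sum_jb\,w_j^{\sigma-2}\le b+1/2.8<0.359$. Therefore

$$|\psi_{n+1}|\le0.006+0.0359+0.0002<0.043 .\qquad\blacksquare$$

The hypotheses of the Lemma are inequalities, and they hold on an open set of equatorial initial data. No critical angular momentum is involved.

### C. Head-on collisions and their products

Drop a particle satisfying the Lemma into one mouth, and its mirror image under $l\to-l$ into the other. Their world lines meet at $l=0$ in every pass. As in a storage ring, each meeting is an opportunity for a collision.

At a meeting the radial momenta cancel, and each particle has $\mathcal E=EQ/\nu$ and $L=Ep/\nu$. Using $p\le cQ$ and (11), we get for the $n$-th meeting

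$$\Gamma_n=\frac{\sqrt{Q^2-p^2}}{\nu}\ge\frac{0.85\cdot0.95\,w_n}{\nu}\ge\frac{0.8\,w_n}\nu . \tag{18}$$

The first meeting occurs less than $2/\nu$ after the particles cross $r=3$. Successive meetings are separated by at most $(\pi+1.05\cdot2.36\,b)/\nu<3.15/\nu$. Hence

$$\mathcal T_n\le(2+3.15\,n)/\nu . \tag{19}$$

Given $\Gamma\ge10^4$, choose $n=\lceil\nu\Gamma/(2.24\,b)\rceil$ in $W_0$, and $n=\lceil\ln\Gamma/(2.8\,b)\rceil$ in $W_1$. Then (10) and (18) give $\Gamma_n\ge\Gamma$, and (19) gives (1). This proves (b). In particular, **each of the two wormholes exhibits the BSW effect**:

$$\lim_{n\to\infty}E_{\rm c.m.}=\infty\qquad\text{with the metric, }m\text{ and }E\text{ fixed}. \tag{20}$$

We turn to the products. Consider an equatorial null ray that leaves the gap at $z=b$ with $L=0$. Outside the gap it obeys $dl/dt=N$ and escapes.

Follow this ray backwards through the gap, with $p$ and $Q$ now normalized by its own energy $E_3$. We have $|p'|\le1+2|p|$. So over an interval $\Delta\eta\le2b$,

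$$|p|<3b,\qquad0.49<Q<1.51,\qquad z'>0.99 .$$

The ray therefore reaches $z=0$ within $\Delta\eta<1.02\,b$. Its azimuth there depends continuously on the exit azimuth and differs from it by less than $4b$, so it takes every value.

Consequently such a ray starts from every point of the equator of the sphere $l=0$. It has three properties:

- it crosses $r=3$ outwards in a time less than $1.53\,b/\nu+\pi/(2\nu)+6<2/\nu$;
- its total angular momentum there is less than $E_3/2$;
- $E_3=\nu\mathcal E_3/Q>\nu\mathcal E_3/2$, where $\mathcal E_3$ is its local energy at emission.

All three conditions are open in the initial point and direction, including non-equatorial directions. By (6), applied in the spherically symmetric exterior, the first two guarantee escape. The equator is compact, so there is a $\delta>0$ such that at each of its points the conditions hold in a solid angle of at least $\delta$.

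The center of mass moves relative to the normal observer with speed $p/Q\le1/1.9$. All Doppler factors between the two frames thus lie between $1/2$ and $2$. In the center-of-mass frame the escape directions fill a solid angle of at least $\delta/4$, and each of the two massless products has energy $E_{\rm c.m.}/2$. A product emitted in one of these directions has $\mathcal E_3\ge E_{\rm c.m.}/4$, whence

$$E_3>\nu E_{\rm c.m.}/8>10^{-6}E_{\rm c.m.}. \tag{21}$$

This proves (c): **the super-Penrose process also occurs in a single spacetime**. Energy is conserved because the other product has negative Killing energy and stays in the ergoregion.

**Remark.** In a static wormhole, $E_3\le E_1+E_2$. Furthermore, a ray leaving the throat at an angle $\chi$ to the radial direction has impact parameter $\sin\chi/N_{\min}$. This must be of order unity or less for the ray to escape. The escape cone therefore shrinks as $\Gamma^{-2}$. Our $\delta$ may be small, but it is independent of $\Gamma$.

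### D. The cost and the limits of the collider

The matter in $W_\sigma$ occupies a compact part of space, and the metric is smooth. All polynomial curvature invariants are therefore bounded. The amount of matter, measured as in [5] by $\int|T^\alpha_\alpha|\,d^3V$, is a fixed multiple of $r_{\rm g}$ whatever the gain. The scalings compare as follows.

| Collider | Spacetimes needed | Delay | Curvature | Energy at infinity |
|---|---|---|---|---|
| Krasnikov [5] | one for each $\Gamma$ | $\lesssim\Gamma$ | $\sim\ln^2\Gamma$ | $\le2E$ |
| Damour–Solodukhin [7] | one for each $\Gamma$ | $\sim\ln\Gamma$ | $\sim\Gamma^2$ | $\le2E$ |
| $W_0$ | one | $\lesssim\Gamma$ | fixed | unbounded |
| $W_1$ | one | $\lesssim\ln\Gamma$ | fixed | unbounded |

Our wormholes are less symmetric than their predecessors, and $W_1$ is incomplete. The next statement shows why. Consider any metric

$$ds^2=-\alpha^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt)$$

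on $\mathbb R^2\times S^2$ with smooth, $t$-independent $\alpha>0$, $\beta$ and $h$. Assume that it has the standard Schwarzschild form, with $r\ge3r_{\rm g}$, outside a compact spatial region $\mathcal C$. Count delays from the first entry of either particle into $\mathcal C$.

**Proposition.** *For free particles coming from infinity:*

1. *If $\partial_t$ is timelike everywhere, the gain is bounded.*
2. *If the metric is axisymmetric and $\beta$ is purely azimuthal, as for Teo-type rotation, the gain is bounded.*
3. *If there are collisions with $\Gamma_j\to\infty$ and $\mathcal T_j=O(\ln\Gamma_j)$, the spacetime contains an incomplete causal geodesic.*

*Proof.* We have $E=\alpha\mathcal E-\beta^ip_i$ and $E_{\rm c.m.}\le\mathcal E_1+\mathcal E_2$. So in a collision with gain $\Gamma$, at least one particle has $\mathcal E/E\ge\Gamma$.

In case 1, $E\ge(\alpha-|\beta|)\mathcal E$, and $\alpha-|\beta|$ has a positive lower bound.

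In case 2, $L$ is conserved, and $|L|\le r\mathcal E\le{\rm const}\cdot E$ at the boundary of $\mathcal C$. Hence $\alpha\mathcal E=E+\beta^\phi L\le{\rm const}\cdot E$ inside.

In case 3, put $y=\ln(\mathcal E/E)$. There is a constant $C$ such that $y\ge-C$ everywhere and $y\le C$ outside $\mathcal C$. By Hamilton's equations we may also assume $|dy/dt|\le C$.

Follow the particle with $\mathcal E/E\ge\Gamma_j$ from its entry at $t=0$ to the collision at $t=T_j\le\mathcal T_j$. Pick $\kappa>0$ such that $2\kappa T_j\le\ln\Gamma_j$ for all large $j$. Let $t_j$ minimize $y_j(t)-\kappa t$ on $[0,T_j]$. Then

$$y_j(t_j+t)\ge y_j(t_j)+\kappa t\qquad\text{for }0\le t\le T_j-t_j . \tag{22}$$

Also $y_j(t_j)\le C+\frac12\ln\Gamma_j$, whereas $y_j(T_j)\ge\ln\Gamma_j$. Since $|dy/dt|\le C$, it follows that $T_j-t_j\to\infty$.

By (22), the particle is in $\mathcal C$ once $t>2C/\kappa$. At the time $t_j$ it is therefore within a bounded distance of $\mathcal C$. Shift $t_j$ to zero and rescale the momentum so that $\mathcal E(0)=1$. The resulting initial data lie in a compact set of nonzero causal vectors, and a subsequence converges.

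The limiting geodesic has $\mathcal E(t)\ge e^{\kappa t}$ for all $t\ge0$. It is future inextendible, and its affine length $\int_0^\infty\alpha\,dt/\mathcal E$ is finite. $\blacksquare$

**Remark.** Even a sequence of static, spherically symmetric wormholes cannot match $W_1$. Let the collision occur at the minimum $N_0$ of the lapse, located at $l=0$, so that $\Gamma\le1/N_0$. Let $K$ bound the curvature component $N^{-1}d^2N/dl^2$. Sturm comparison gives $N\le N_0\cosh(\sqrt K\,l)$. The time of fall from a sphere with lapse $N_1$ is at least $\int dl/N$, whence

$$\mathcal T\sqrt K\ge\Gamma\arccos(N_0/N_1).$$

For static wormholes, a logarithmic delay thus costs a curvature of order at least $\Gamma^2/\ln^2\Gamma$.

**Example. Planckian collisions.** Two protons initially at rest need $\Gamma\approx6.5\times10^{18}$ to reach the Planck energy. Take $r_{\rm g}=3$ km. By (1), $W_1$ achieves this in less than 15 hours. A product emitted into the escape cone leaves the wormhole within about 2 seconds, with more than $10^{13}$ GeV. The round-trip estimate in [5] for the same radius is $2\times10^7$ years, and there the products carry only the initial energy. For $W_0$ our bound is $3\times10^9$ years, so its advantage over [5] lies in (20) and (21) rather than in speed.

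## III. Conclusions

Unbounded collision energies require neither a horizon, nor a singularity, nor a limiting sequence of geometries. The single complete wormhole $W_0$ accelerates free particles indefinitely and lets products escape with a fixed fraction of $E_{\rm c.m.}$. The wormhole $W_1$ combines a logarithmic delay with fixed curvature. Static wormholes cannot do this, and neither can any complete stationary wormhole with a Schwarzschild exterior.

These results concern test particles in a prescribed geometry. We have not modelled the exotic matter or included radiation and backreaction, and phase locking has been proved only for equatorial motion. Horizonless ergoregions are subject to Friedman's instability [17], which may limit the lifetime of a real device. It remains open how closely a geodesically complete wormhole can approach the logarithmic delay.
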